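\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sig}{\Sigma_T}
\newcommand{\Wloc}{\mathcal W_{\mathrm{loc}}}
\newcommand{\glr}{\mathrm{GL}_d(\R)}
\newcommand{\s}{\sigma}
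\newcommand{\e}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the limit laws for typical cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1$-typical cocycles over irreducible subshifts of finite type, Park and
Piraino proved a central limit theorem, a large deviation principle, and the
analyticity of the top Lyapunov exponent as a function of the potential. We give
a short proof of all three results. Its main step obtains contraction on average
in projective space directly from pinching and twisting, by a maximal
inequality. It does not use the simplicity theorem of Bonatti and Viana or their
analysis of invariant measures on the projective bundle.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Le Page \cite{LP82}, limit theorems for products of
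independent random matrices have usually been derived from one estimate: the
product contracts projective space on average. Bougerol \cite{Bou88} carried the
method over to Markov chains. This article gives an elementary proof of that
estimate, and of the limit laws that follow from it, when the matrices are driven
by a Gibbs measure.

Let $(\Sig,\s)$ be the two-sided subshift given by an irreducible adjacency
matrix $T$, and let $\mu$ be the equilibrium state of a H\"older potential
$\psi\colon\Sig\to\R$. Let $\A\colon\Sig\to\glr$ be a fiber-bunched cocycle that
is $1$-typical in the sense of Bonatti and Viana \cite{BV04}; the definitions are
recalled in Section~\ref{sec:prelim}. Write $\lambda_1=\lambda_1(\A,\mu)$ for its
top Lyapunov exponent, and for a unit vector $u\in\R^d$ put
\begin{equation}\label{eq:var}
\var:=\lim_{n\to\infty}\frac1n\int\big(\log\|\A^n(x)u\|-n\lambda_1\big)^2\,d\mu(x).
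\end{equation}
The following theorems are the main results of Park and Piraino \cite{PP22}.

\begin{thmx}[Central limit theorem]\label{thm:CLT}
The limit \eqref{eq:var} exists and does not depend on $u$. For every unit vector
$u$, with respect to $\mu$,
\[
\frac{\log\|\A^n(x)u\|-n\lambda_1}{\sqrt n}
\xrightarrow[n\to\infty]{\text{dist}}\mathcal N(0,\var),
\]
where $\mathcal N(0,0)$ means the point mass at $0$.
\end{thmx}

\begin{thmx}[Large deviation principle]\label{thm:LDP}
If $\var>0$, there are $\eta>0$ and a strictly convex function
$\Lambda^*\colon[0,\eta]\to\R$, positive on $(0,\eta)$, such that for all
$\e\in(0,\eta)$ and all unit vectors $u$,
\[
\lim_{n\to\infty}\frac1n\log\mu\big\{x\colon
\big|\log\|\A^n(x)u\|-n\lambda_1\big|>n\e\big\}=-\Lambda^*(\e).
\]
\end{thmx}

The same argument bounds the deviations of the operator norm, whatever the value
of $\var$. This bound is originally due to Gou\"ezel and Stoyanov \cite{GS19}.

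\begin{cor}\label{cor:LDP}
For every $\e>0$ there is $C>0$ such that for all $n\geq0$,
\[
\mu\big\{x\colon\big|\log\|\A^n(x)\|-n\lambda_1\big|>n\e\big\}\leq Ce^{-n/C}.
\]
\end{cor}

\begin{thmx}[Analyticity of the exponent]\label{thm:analytic}
Let $\varphi_0,\varphi_1,\dots$ be real functions on $\Sig$ with
$\sum_n\e^n\|\varphi_n\|_{C^b(\Sig)}<\infty$ for some $\e,b>0$. Let $\mu_s$ be the
equilibrium state of $\psi_s:=\sum_ns^n\varphi_n$. Then
$s\mapsto\lambda_1(\A,\mu_s)$ is real analytic near $0$.
\end{thmx}

The proof in \cite{PP22} starts from the results of \cite{BV04} on the gap
$\lambda_1>\lambda_2$ and on holonomy-invariant measures. It makes the convergence
in Oseledets' theorem uniform after averaging, deduces a Lasota--Yorke
inequality, and finds the peripheral spectrum with a Perron--Frobenius theory of
semi-positive operators. Duarte, Klein and Poletti \cite{DKP22} gave another proof
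of the central limit theorem and of large deviations, also based on \cite{BV04},
by way of a quasi-compact Markov operator and its stationary measure. Their
estimates are uniform in the cocycle, a question that is not treated here. For
locally constant cocycles see also \cite{FK21,BM24}.

We work with a Markov chain that appends one symbol at a time to the past and
carries a matrix product $G_n$. Let $\LL$ be the transition operator of the
induced chain on the projective bundle. The proof has four steps.
\begin{enumerate}
\item After one passage through the homoclinic loop, all but a bounded number of
waiting times at the periodic point make $\|G_nu\|$ comparable to $\|G_n\|$, no
matter which word comes next.
\item A maximal inequality turns this into a positive probability that $\|G_nu\|$
remains comparable to $\|G_n\|$ for all $n$.
\item If $D_n$ is the derivative of $G_n$ on projective space, then
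$\E\sup_nD_n^\alpha$ is a Lyapunov function. This gives contraction on average.
\item Modulo functions on the base, $\LL$ has spectral radius less than one. Its
peripheral spectrum is therefore that of the Ruelle operator of the base.
\end{enumerate}
Perturbing the eigenvalue $1$ then yields a single estimate,
Theorem~\ref{thm:moments}, from which the main theorems follow. The only result
about the dynamics that we quote, besides the Furstenberg--Kesten theorem, is the
scalar thermodynamic formalism in Proposition~\ref{prop:RPF}. The gap
$\lambda_1>\lambda_2$ comes out as a by-product.

Several ingredients are borrowed. The words in step (1) come from \cite{BV04},
and that step refines the quasi-multiplicativity argument of Park \cite{Par20}.
Step (2) imitates Ottaviani's inequality for sums of independent variables. The
idea that a gain has a definite chance of never being undone underlies the
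pivotal times of Gou\"ezel \cite{Gou22}, which P\'eneau \cite{Pen24} adapted to
independent matrices. Step (3) is a quantitative substitute for the lemma, used by
Guivarc'h and Raugi \cite{GR85}, that Birkhoff sums tending to infinity have
positive mean. The chain on pasts appears in \cite{DKP22}, and the perturbation
method is that of Nagaev and Le Page; see \cite[Chapter V]{BL85}. What we believe
to be new is the combination of steps (1)--(3).

Section~\ref{sec:prelim} constructs the chain. Steps (1)--(3) occupy
Section~\ref{sec:qc}, and step (4) is Section~\ref{sec:spec}. The main theorems
are deduced in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Set up}
Give $\Sig$ the metric $\rho(x,y)=2^{-\min\{|i|\colon x_i\neq y_i\}}$. The local
stable set $\Wloc^s(x)$ consists of the points that agree with $x$ in all
coordinates $i\geq0$, and the local unstable set $\Wloc^u(x)$ of those that agree
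with $x$ in all coordinates $i\leq0$. On $\PP^{d-1}$ we use the metric
$\dist(\ol u,\ol v)=\|u\wedge v\|/(\|u\|\|v\|)$. The letter $C$ denotes constants
that may change from line to line. A family of invertible matrices is called
\emph{bounded} if its members and their inverses are bounded in norm.

Put $\A^n(x)=\A(\s^{n-1}x)\cdots\A(x)$. The cocycle $\A$ is \emph{fiber-bunched}
if it is $\theta$-H\"older for some $\theta\in(0,1]$ and
\[
\kappa:=2^{-\theta}\max_x\|\A(x)\|\,\|\A(x)^{-1}\|<1.
\]
For $y$ in the local stable, respectively unstable, set of $x$, the
\emph{holonomies} are
\begin{equation}\label{eq:hol}
H^s_{x,y}=\lim_{n\to\infty}\A^n(y)^{-1}\A^n(x),\qquad
H^u_{x,y}=\lim_{n\to\infty}\A^n(\s^{-n}y)\A^n(\s^{-n}x)^{-1}.
\end{equation}
Consecutive terms of these sequences differ by at most $C\kappa^n$. Indeed, the
two new factors cancel up to $O(2^{-\theta n})$, and the product of the norms of
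the other $2n$ factors is $O((2^\theta\kappa)^n)$ because $\log\|\A\|$ is
H\"older. So the limits are reached uniformly at rate $C\kappa^n$, the holonomies
are continuous in $(x,y)$, and the terms in \eqref{eq:hol} form a bounded family.
The same limits define holonomies on global stable and unstable sets. For fixed
$k$, the map $H^s$ is continuous on the compact set of pairs with
$\s^ky\in\Wloc^s(\s^kx)$. Both kinds of holonomy satisfy
\begin{equation}\label{eq:equiv}
H_{x,x}=I,\qquad H_{y,y'}H_{x,y}=H_{x,y'},\qquad
\A^n(y)H_{x,y}=H_{\s^nx,\s^ny}\A^n(x).
\end{equation}

\subsection{The typicality assumption}
\begin{defn}
A fiber-bunched cocycle $\A$ is \emph{$1$-typical} if there are a point $p$ of
period $m$ and a point $z$ homoclinic to $p$ with the following properties.
\begin{enumerate}
\item (Pinching) The $d$ eigenvalues of $P:=\A^m(p)$ have distinct moduli. Let
$v_1,\dots,v_d$ be the eigenvectors.
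\item (Twisting) Let $\Psi_z:=H^s_{z,p}H^u_{p,z}$. If $I,I'\subseteq\{1,\dots,d\}$
and $|I|+|I'|\leq d$, then the vectors $\Psi_zv_i$ $(i\in I)$ and $v_i$
$(i\in I')$ are linearly independent.
\end{enumerate}
\end{defn}

Let $v_1^*,\dots,v_d^*$ be the dual basis, which consists of eigenvectors of
$P^*$. We need twisting only for $|I|=1$ and $|I'|=d-1$, where it says that
\begin{equation}\label{eq:twist}
\langle\Psi_zv_i,v_{i'}^*\rangle\neq0\qquad\text{for all }i,i'.
\end{equation}
By \eqref{eq:equiv}, replacing $z$ by $\s^{-m}z$ conjugates $\Psi_z$ by $P$, which
preserves \eqref{eq:twist}. We may therefore assume that $z\in\Wloc^u(p)$ and
$\s^{jm}z\in\Wloc^s(p)$ for some $j\geq1$. We fix the two words
\[
w:=p_1\cdots p_m,\qquad \zeta:=z_1\cdots z_{jm},
\]
both of which end with the symbol $p_0$.

\subsection{The equilibrium state as a Markov chain}
For each symbol choose one admissible future; for $p_0$ choose the future of $p$.
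Let $\pi(x)\in\Wloc^u(x)$ be the point whose future is the one chosen for $x_0$.
The set $X:=\pi(\Sig)$ is a copy of the one-sided shift of pasts, and $p\in X$.
If $x\in X$ and the word $\omega=\omega_1\cdots\omega_n$ can follow $x_0$, let
$x\omega\in X$ be the point with past $\cdots x_{-1}x_0\omega_1\cdots\omega_n$.
Only admissible concatenations will be written. For $x\in\Sig$ put
$X_n:=\pi(\s^nx)$, and regard $X_n$ as a random variable on $(\Sig,\mu)$.

We quote Sinai's lemma and the Ruelle--Perron--Frobenius theorem from
\cite[Chapters 1--3]{PP90}; see also \cite[Chapter 1]{Bal00}. The irreducible
case follows from the mixing case by passing to $\s^h$ on a cyclic class, where
$h$ is the period of $T$. Coboundaries are understood to be continuous.

\begin{prop}\label{prop:RPF}\leavevmode
\begin{enumerate}
\item For $b>0$ there is a bounded linear map $W\colon C^b(\Sig)\to C^{b/2}(X)$
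such that $(W\varphi)\circ\pi$ is cohomologous to $\varphi$.
\item There is a H\"older function $g>0$ on $X$ with $\sum_ag(xa)=1$ such that
$\log g\circ\pi$ is cohomologous to $\psi$ minus a constant. Under $\mu$, the
sequence $(X_n)$ is a Markov chain that moves from $x$ to $xa$ with probability
$g(xa)$.
\item On any H\"older space containing $g$, the spectrum of the operator
$L_gf(x)=\sum_ag(xa)f(xa)$ consists of the $h$-th roots of unity, whose spectral
projections have rank one, and a compact subset of the open unit disc.
\end{enumerate}
\end{prop}

Let $\Prob_x$ be the law of the sequence of symbols appended by the chain started
at $x\in X$, and $\E_x$ the expectation. The probability of beginning with
$\omega$ is $\Prob_x[\omega]=\prod_{k\leq|\omega|}g(x\omega_1\cdots\omega_k)$. Put
$\gamma=\min g$. Since $\log g$ is H\"older, there is a constant $C_g$ such that
\begin{equation}\label{eq:gibbs}
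\Prob_x[\omega]\geq\gamma^{|\omega|},\qquad
\Prob_x[\omega]\leq C_g\Prob_{x'}[\omega]\quad\text{if }x_0=x_0'.
\end{equation}

To a word $\omega$ of length $n$ following $x\in X$ we attach the matrix
\[
G(x,\omega):=\A^n(y)H^u_{x,y},\qquad\text{where }y=\s^{-n}(x\omega)\in\Wloc^u(x).
\]
By \eqref{eq:equiv}, $G(x,\omega\omega')=G(x\omega,\omega')G(x,\omega)$. Under
$\Prob_x$ we write $G_n$ for the matrix of the first $n$ symbols. The one-step
matrix $B(xa):=G(x,a)$ is a function on $X$, since $x=\pi(\s^{-1}(xa))$. By
\eqref{eq:hol},
\begin{equation}\label{eq:Bn}
\|B_n-B\|\leq C\kappa^n,\qquad\text{where }
B_n(xa):=\A^{n+1}(\s^{-n-1}(xa))\,\A^n(\s^{-n}x)^{-1}.
\end{equation}
The function $B_n$ is $\theta$-H\"older with constant at most $C^{n+1}$. Comparing
$B(x)$ with $B(x')$ through $B_n$, with $n$ a small multiple of
$-\log\rho(x,x')$, shows that $B$ is H\"older. From now on we give $X$ the metric
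$\rho_*=\rho^{\theta'}$, with $\theta'>0$ so small that $B$ and $g$ are Lipschitz.

Finally, $\s^nx\in\Wloc^u(X_n)$ for $x\in\Sig$. So the following matrices are
terms of the second sequence in \eqref{eq:hol}:
\begin{equation}\label{eq:compare}
\A^n(x)\,\A^n(\s^{-n}X_n)^{-1}\quad(x\in\Sig,\ n\geq0)\quad
\text{form a bounded family.}
\end{equation}

\section{Quasi-compactness of $\LL$}\label{sec:qc}

Let $\B$ be the space of complex $\alpha$-H\"older functions on
$X\times\PP^{d-1}$, where $0<\alpha\leq1$. Its norm is
$\|f\|_\alpha=\|f\|_\infty+|f|_X+|f|_\PP$, where $|f|_X$ and $|f|_\PP$ are the
$\alpha$-H\"older constants in the first and in the second variable. Define
\[
\LL f(x,\ol u):=\sum_ag(xa)\,f\big(xa,\ol{B(xa)u}\big).
\]
This is the operator of \cite{PP22} with time reversed and matrices transposed.
In this section we prove the following.

\begin{thm}\label{thm:LY}
For every sufficiently small $\alpha>0$ there are $C>0$ and $\beta\in(0,1)$ such
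that for all $f\in\B$ and $n\geq0$,
\[
|\LL^nf|_\PP\leq C\beta^n|f|_\PP,\qquad
\|\LL^nf\|_\alpha\leq C\beta^n\|f\|_\alpha+C\|f\|_\infty.
\]
\end{thm}

The first inequality is empty when $d=1$, so we assume $d\geq2$ until
Subsection~\ref{subsec:LY}. For $M\in\glr$ and $u\neq0$, the ratio
\[
R(M,u):=\frac{\|M\|\,\|u\|}{\|Mu\|}\in\big[1,\|M\|\|M^{-1}\|\big]
\]
measures how far $u$ is from being maximally expanded. If $v$ is a unit vector
with $\|Mv\|=\|M\|$, then for every $M'\in\glr$,
\begin{equation}\label{eq:R}
\frac{R(M,u)}{R(M',Mv)}\leq R(M'M,u)\leq R(M',Mu)\,R(M,u).
\end{equation}
The upper bound is $\|M'M\|\leq\|M'\|\|M\|$. The lower bound follows from
$\|M'M\|\geq\|M'Mv\|$ and $\|M'Mu\|\leq\|M'\|\|Mu\|$. Put $R_n:=R(G_n,u)$ and
$K:=\max\|B\|\|B^{-1}\|$. Then $R_0=1$, and \eqref{eq:R} gives
$K^{-1}\leq R_{n+1}/R_n\leq K$.

\subsection{Making use of pinching and twisting}
Typicality enters only through the next lemma. Let $\chi<1$ be the ratio of the
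second largest to the largest modulus of an eigenvalue of $P$.

\begin{lem}\label{lem:twist}
There are $J\in\N$ and $C_0\geq1$ with the following property. For all $x\in X$
and $u\neq0$ there is a word $r$ of length at most $J$, ending with $p_0$, such
that
\begin{enumerate}
\item for each word $\omega$, possibly empty, we have
$R(G(x,rw^l\omega),u)\leq C_0$ for all but at most $J$ values of $l\geq0$;
\item $\|\wedge^2G(x,rw^l)\|\leq C_0\chi^l\|G(x,rw^l)\|^2$ for all $l\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a word $r_0$ of bounded length such that $x':=xr_0$ ends with $p_0$. Then
$x'\in\Wloc^s(p)$. We will take $r=r_0w^k\zeta$ for a suitable $k$.

We first factor the matrix. Let $x''=x'w^k=\s^{km}x'$. By \eqref{eq:equiv},
\[
G(x',w^k)=\A^{km}(x')=H^s_{p,x''}P^kH^s_{x',p}.
\]
Let $N=|\zeta w^l\omega|$, and put $y=\s^{-N}(x''\zeta w^l\omega)$ and
$y'=\s^{-N}(pw^{j+l}\omega)$. These two points agree in all coordinates
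$i\geq jm$. Since $pw=p$ and $G(p,w)=P$, we have
$\A^N(y')=G(p,\omega)P^{j+l}H^u_{y',p}$. Using \eqref{eq:equiv} again,
\[
G(x'',\zeta w^l\omega)=\A^N(y)H^u_{x'',y}
=H^s_{\s^Ny',\s^Ny}\,G(p,\omega)P^{j+l}H^u_{y',p}H^s_{y,y'}H^u_{x'',y}.
\]
Multiplying, we get
\begin{equation}\label{eq:factor}
G(x,r_0w^k\zeta w^l\omega)=E\,M\,\Psi\,P^kF,\qquad M:=G(p,\omega)P^{j+l},
\end{equation}
where
\[
E=H^s_{\s^Ny',\s^Ny},\qquad
\Psi=H^u_{y',p}H^s_{y,y'}H^u_{x'',y}H^s_{p,x''},\qquad
F=H^s_{x',p}G(x,r_0).
\]
The matrices $E$, $\Psi$ and $F$ range over bounded families, and $F$ depends only
on $x$. As $k,l\to\infty$ we have $x''\to p$, $y'\to p$ and $y\to z$, uniformly in
$x$ and $\omega$. Hence $\Psi\to\Psi_z$ uniformly.

Call a non-zero vector \emph{aligned} if its direction is within $\e$ of some
$\ol{v_i}$, and \emph{$*$-aligned} if it is within $\e$ of some $\ol{v_i^*}$. By
\eqref{eq:twist} we can fix $\e,\delta>0$ and $k_0$ so that
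\begin{equation}\label{eq:transv}
|\langle\Psi v,\xi\rangle|\geq\delta\|v\|\|\xi\|
\quad\text{if $k,l\geq k_0$, $v$ is aligned and $\xi$ is $*$-aligned.}
\end{equation}
There is $J_0$ such that, for every $v\neq0$, the vector $P^kv$ is aligned for all
but at most $J_0$ values of $k$. To see this, expand $P^kv$ in the basis $(v_i)$.
By pinching, the ratio of the lengths of two non-zero components is a geometric
progression in $k$ whose quotient is fixed and different from $1$. Given $Q>1$, it
therefore lies in $[1/Q,Q]$ for a number of values of $k$ that is bounded
independently of $v$. For the remaining $k$, one component exceeds all the others
by the factor $Q$, and it suffices to take $Q$ large. Enlarging $J_0$, the same
holds for $P^*$ and $*$-aligned vectors.

Now fix $k\in[k_0,k_0+J_0]$ such that $v:=P^kFu$ is aligned. This defines $r$, and
the matrices $\Psi P^kF$ range over a bounded family. For empty $\omega$ we have
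$M=P^{j+l}$, so (2) follows from \eqref{eq:factor}.

For (1), fix $\omega$, and let $e_1,\dots,e_d$ be the standard basis. Apart from
at most $k_0+dJ_0$ values of $l$, we have $l\geq k_0$ and all the vectors
$M^*e_i=(P^*)^{j+l}G(p,\omega)^*e_i$ are $*$-aligned. Then \eqref{eq:transv} gives
\[
\|M\Psi v\|^2=\sum_i\langle\Psi v,M^*e_i\rangle^2
\geq\delta^2\|v\|^2\sum_i\|M^*e_i\|^2\geq\delta^2\|v\|^2\|M\|^2.
\]
Thus $R(M,\Psi v)$ is bounded by a constant, and (1) follows from
\eqref{eq:factor} and \eqref{eq:R}.
\end{proof}

\subsection{A maximal inequality}
\begin{prop}\label{prop:max}
There are $C_*\geq 1$ and $c_*>0$ such that for all $x\in X$ and $u\neq0$,
\begin{equation}\label{eq:forever}
\Prob_x\Big(\sup_nR_n\leq C_*\Big)\geq c_*.
\end{equation}
Moreover, $\E_x\sup_nR_n^{2\alpha}$ is bounded uniformly in $x$ and $u$ if
$\alpha>0$ is small enough.
\end{prop}

\begin{proof}
Fix $N\geq0$ and let $s_l=rw^l$, with $r$ from Lemma~\ref{lem:twist}. We write
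$\Prob_x(\,\cdot\mid s)$ for the law conditioned on beginning with the word $s$.
Each $s_l$ ends with $p_0$, so \eqref{eq:gibbs} and Lemma~\ref{lem:twist}(1) give
\[
\sum_{l\geq0}\Prob_x\big(R_{|s_l|+N}>C_0\mid s_l\big)
\leq C_g\sum_{|\omega|=N}\Prob_p[\omega]\,
\#\big\{l\colon R(G(x,s_l\omega),u)>C_0\big\}\leq C_gJ.
\]
Given $\e>0$, one of the first $\lceil C_gJ/\e\rceil$ terms on the left is at most
$\e$. So there is a word $s$ with
\begin{equation}\label{eq:good}
|s|\leq\ell(\e),\qquad\Prob_x\big(R_{|s|+N}>C_0\mid s\big)\leq\e,
\end{equation}
where $\ell(\e)$ does not depend on $x$, $u$ or $N$. We use this twice.

First take $\e=1/2$. With $C_1=C_0K^{\ell(1/2)}$ and $c_1=\gamma^{\ell(1/2)}/2$,
we obtain
\begin{equation}\label{eq:spread}
\Prob_x(R_N\leq C_1)\geq c_1\qquad\text{for all }x,u,N.
\end{equation}

Next take $\e=c_1/2$, let $\ell=\ell(\e)$, and condition on the word $s$ from
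\eqref{eq:good}. Let $\tau$ be the first time $n\geq|s|$ with $R_n>C_0C_1$.
Suppose that $\tau\leq|s|+N$, and condition further on the first $\tau$ symbols.
Choose a unit vector $v$ with $\|G_\tau v\|=\|G_\tau\|$, and write
$G_{|s|+N}=M'G_\tau$. By the Markov property and \eqref{eq:spread}, we have
$R(M',G_\tau v)\leq C_1$ with probability at least $c_1$. In that case the lower
bound in \eqref{eq:R} gives $R_{|s|+N}>C_0$. Therefore
\[
c_1\,\Prob_x\big(\tau\leq|s|+N\mid s\big)
\leq\Prob_x\big(R_{|s|+N}>C_0\mid s\big)\leq c_1/2.
\]
Since $R_n\leq K^\ell$ for $n\leq|s|$, it follows that
$\Prob_x(\max_{n\leq N}R_n\leq C_*)\geq c_*$, where $C_*=\max(C_0C_1,K^\ell)$ and
$c_*=\gamma^\ell/2$. Letting $N\to\infty$ proves \eqref{eq:forever}.

With probability at most $1-c_*$ there is a first time at which $R_n$ exceeds
$C_*$, and at that time $R_n\leq KC_*$. Restart the chain there, with the vector
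$G_nu$. The upper bound in \eqref{eq:R} and induction on $k$ give
\[
\Prob_x\Big(\sup_nR_n>(KC_*)^k\Big)\leq(1-c_*)^k.
\]
So the last assertion holds whenever $(KC_*)^{2\alpha}(1-c_*)<1$.
\end{proof}

\subsection{Contraction on average}
\begin{prop}\label{prop:contract}
For every sufficiently small $\alpha>0$ there are $C>0$ and $\beta\in(0,1)$ such
that for all $x\in X$, $\ol u,\ol v\in\PP^{d-1}$ and $n\geq0$,
\[
\E_x\dist\big(\ol{G_nu},\ol{G_nv}\big)^\alpha\leq C\beta^n\dist(\ol u,\ol v)^\alpha.
\]
\end{prop}

\begin{proof}
For linearly independent $u$ and $v$ put
\[
D(M,u,v):=\frac{\|Mu\wedge Mv\|}{\|u\wedge v\|}\cdot\frac{\|u\|^2}{\|Mu\|^2},
\qquad D_n:=D(G_n,u,v).
\]
This quantity is multiplicative, $D(M'M,u,v)=D(M',Mu,Mv)D(M,u,v)$, and
\begin{equation}\label{eq:D}
D(M,u,v)\leq\frac{\|\wedge^2M\|}{\|M\|^2}R(M,u)^2\leq R(M,u)^2.
\end{equation}
Since $D_0=1$, Proposition~\ref{prop:max} shows that for small $\alpha$,
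\[
V(x,u,v):=\E_x\sup_{n\geq0}D_n^\alpha
\]
takes its values in a fixed interval $[1,C_2]$.

Choose $l_0$ with $C_0^3\chi^{l_0}\leq1/(2C_*^2)$. Apply Lemma~\ref{lem:twist}
with $\omega$ empty. By \eqref{eq:D}, there is $l\in[l_0,l_0+J]$ such that the
word $s=rw^l$ satisfies $D(G(x,s),u,v)\leq1/(2C_*^2)$. Its length is at most
$\ell:=J+m(l_0+J)$.

With probability at least $c:=\gamma^\ell c_*$, the chain begins with $s$ and the
event in \eqref{eq:forever} occurs for the chain restarted at $xs$ with the vector
$G(x,s)u$. In that case \eqref{eq:D} and multiplicativity give $D_n\leq1/2$ for
all $n\geq\ell$, whereas $D_0=1$. Hence, writing $x^{(\ell)}$ for the state of the
chain at time $\ell$,
\[
\E_x\big[D_\ell^\alpha\,V(x^{(\ell)},G_\ell u,G_\ell v)\big]
=\E_x\sup_{n\geq\ell}D_n^\alpha
\leq V(x,u,v)-c(1-2^{-\alpha})\leq\beta_0V(x,u,v),
\]
where $\beta_0=1-c(1-2^{-\alpha})/C_2<1$. The equality is the Markov property
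combined with multiplicativity. Iterating gives
$\E_xD_{k\ell}^\alpha\leq C_2\beta_0^k$. As $D_{n+1}\leq K^2D_n$, we conclude that
\begin{equation}\label{eq:Ddecay}
\E_xD_n^\alpha\leq C\beta^n,\qquad\beta=\beta_0^{1/\ell}.
\end{equation}
The proposition now follows from the Cauchy--Schwarz inequality and the identity
\[
\frac{\dist(\ol{Mu},\ol{Mv})}{\dist(\ol u,\ol v)}=\sqrt{D(M,u,v)\,D(M,v,u)}.\qedhere
\]
\end{proof}

\begin{rem}
We have $\|\wedge^2M\|/\|M\|^2\leq\sum_{i<i'}D(M,e_i,e_{i'})$. So
\eqref{eq:Ddecay}, \eqref{eq:compare} and Jensen's inequality give
$\lambda_2-\lambda_1\leq\alpha^{-1}\log\beta<0$. This recovers the simplicity of
the top exponent \cite{BV04} for $\mu$. It will not be needed.
\end{rem}

\subsection{The Lasota--Yorke inequality}\label{subsec:LY}
\begin{proof}[Proof of Theorem~\ref{thm:LY}]
The first inequality follows from Proposition~\ref{prop:contract}. For the second
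we use the one-step estimate
\begin{equation}\label{eq:onestep}
|\LL f|_X\leq2^{-\theta'\alpha}|f|_X+C|f|_\PP+C\|f\|_\infty.
\end{equation}
To prove it, compare $\LL f(x,\ol u)$ with $\LL f(x',\ol u)$. If $x_0\neq x_0'$,
then $\rho_*(x,x')=1$ and the difference is at most $2\|f\|_\infty$. Otherwise the
same symbols $a$ follow both points, and
$\rho_*(xa,x'a)=2^{-\theta'}\rho_*(x,x')$. Change in turn the base point $xa$, the
matrix $B(xa)$ and the weight $g(xa)$. Since $B$ and $g$ are Lipschitz and
$\sum_ag(xa)=1$, this produces the three terms of \eqref{eq:onestep}.

Now iterate \eqref{eq:onestep}, using $|\LL^kf|_\PP\leq C\beta^k|f|_\PP$ and
$\|\LL^kf\|_\infty\leq\|f\|_\infty$. The second inequality follows, with $\beta$
replaced by any number in $(\max(\beta,2^{-\theta'\alpha}),1)$.
\end{proof}

\section{The peripheral spectrum of $\LL$}\label{sec:spec}

Fix $\alpha$ as in Theorem~\ref{thm:LY}. The functions that do not depend on
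$\ol u$ form a closed subspace $\B_0\subset\B$, on which $\LL$ acts as $L_g$. We
show that this subspace carries the whole peripheral spectrum.

\begin{thm}\label{thm:spec}
The spectrum of $\LL$ on $\B$ consists of the $h$-th roots of unity, whose
spectral projections have rank one, and a compact subset of the open unit disc.
The projection for the eigenvalue $1$ is $f\mapsto\nu(f)1$, where $\nu$ is the
unique probability measure with $\LL^*\nu=\nu$.
\end{thm}

\begin{proof}
Given $f\in\B$ and $n\geq0$, put
$f_n(x,\ol u):=\LL^nf(x,\ol u)-\LL^nf(x,\ol{e_1})$. By Theorem~\ref{thm:LY},
\[
\|f_n\|_\alpha\leq C\|f\|_\alpha,\qquad
\|f_n\|_\infty\leq|\LL^nf|_\PP\leq C\beta^n\|f\|_\alpha.
\]
A second application of that theorem gives
$\|\LL^nf_n\|_\alpha\leq C\beta^n\|f\|_\alpha$. But $\LL^{2n}f-\LL^nf_n\in\B_0$.
So the operator induced by $\LL$ on $\B/\B_0$ has spectral radius at most
$\sqrt\beta$.

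For $|t|>\sqrt\beta$, it follows that $t-\LL$ is invertible on $\B$ if and only if
$t-L_g$ is invertible on $\B_0$. Also, the spectral projection of $\LL$ at a root
of unity induces the zero map on $\B/\B_0$. Its range thus lies in $\B_0$, and
equals the range of the corresponding projection of $L_g$. The first assertion now
follows from Proposition~\ref{prop:RPF}(3).

Consequently the averages $\frac1n\sum_{k<n}\LL^k$ converge to the projection at
$1$, whose range is the constants. These averages are positive and fix $1$, so the
limit is $f\mapsto\nu(f)1$ for an invariant probability measure $\nu$. Integrating
the averages against any invariant probability measure shows that it equals $\nu$.
\end{proof}

\section{Applications of Theorem~\ref{thm:spec}}\label{sec:app}

The main theorems will be read off from the following estimate.

\begin{thm}\label{thm:moments}
There are $t_0,C>0$ and a real analytic function $\Lambda$ on $(-t_0,t_0)$ such
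that for all real $|t|<t_0$, all $n\geq0$ and all unit vectors $u$,
\[
\Big|\log\int\|\A^n(x)u\|^t\,d\mu(x)-n\Lambda(t)\Big|\leq C|t|.
\]
\end{thm}

\subsection{The perturbed operator}
For $\phi\in\B_0$ and $t\in\C$ define
\[
\LL_{\phi,t}f(x,\ol u):=\sum_ag(xa)\,e^{\phi(xa)}\|B(xa)u\|^t\,
f\big(xa,\ol{B(xa)u}\big),\qquad\|u\|=1.
\]
The parameter $\phi$ is needed only for Theorem~\ref{thm:analytic}. Each summand
is the corresponding summand of $\LL$ multiplied by the exponential of an element
of the Banach algebra $\B$, and this element is linear in $(\phi,t)$. So
$\LL_{\phi,t}$ is holomorphic in $(\phi,t)$.

Consider the equation $\LL_{\phi,t}f=\varrho f$ for $\varrho\in\C$ and
$f\in1+\ker\nu$. At $(\phi,t)=(0,0)$ it has the solution $(\varrho,f)=(1,1)$, where
its linearization is $(\dot\varrho,\dot f)\mapsto(\LL-I)\dot f-\dot\varrho$. By
Theorem~\ref{thm:spec}, this is an isomorphism from $\C\times\ker\nu$ onto $\B$.
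The implicit function theorem gives a holomorphic solution $\varrho(\phi,t)$,
$f_{\phi,t}$ near $(0,0)$. By uniqueness it is real for real $(\phi,t)$. For small
real $(\phi,t)$ we have $1/2\leq f_{\phi,t}\leq2$ and the operator is positive, so
\begin{equation}\label{eq:growth}
\log\varrho(\phi,t)=\lim_{n\to\infty}\frac1n\log\sum_{|\omega|=n}
\|G(x,\omega)u\|^t\prod_{k=1}^n(ge^\phi)(x\omega_1\cdots\omega_k)
\end{equation}
for all $x\in X$ and unit $u$, the sum being $\LL_{\phi,t}^n1(x,\ol u)$. We write
\[
\varrho_t:=\varrho(0,t),\qquad f_t:=f_{0,t},\qquad\Lambda(t):=\log\varrho_t.
\]

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Put $u_n:=\A^n(\s^{-n}X_n)u$. This is a function of $X_n$, and it satisfies
$u_{n+1}=B_n(X_{n+1})u_n$. By \eqref{eq:compare},
$\log\|\A^n(x)u\|-\log\|u_n\|$ is uniformly bounded. It is therefore enough to
prove the estimate with $\|u_n\|$ in place of $\|\A^n(x)u\|$. For small complex
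$t$ consider the holomorphic functions
\[
c_n(t):=\varrho_t^{-n}\int\|u_n\|^tf_t(X_n,\ol{u_n})\,d\mu.
\]
If $u_{n+1}$ is replaced by $B(X_{n+1})u_n$ in the formula for $c_{n+1}(t)$, the
result is $c_n(t)$, by the Markov property and $\LL_{0,t}f_t=\varrho_tf_t$. By
\eqref{eq:Bn}, this replacement moves the vector by at most $C\kappa^n\|u_n\|$.
The function $v\mapsto\|v\|^tf_t(x,\ol v)$ is homogeneous of degree $t$, and on any
fixed annulus it is $\alpha$-H\"older, uniformly in $x$ and small $t$. Since
$C^{-n}\leq\|u_n\|\leq C^n$, we get
\[
|c_{n+1}(t)-c_n(t)|\leq C\big(C^{|t|}\,|\varrho_t|^{-1}\kappa^\alpha\big)^n.
\]
On a small disc about $0$ the right side is uniformly summable, so the $c_n$ are
bounded there, uniformly in $n$ and $u$. As $c_n(0)=1$, Cauchy's estimate gives
$c_n(t)=1+O(|t|)$. Also $f_t=1+O(|t|)$ uniformly. For small real $t$ it follows
that $\int\|u_n\|^t\,d\mu=\varrho_t^n(1+O(|t|))$, and we take logarithms.
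\end{proof}

\subsection{Central limit theorem}
From now on put
\[
Y_n:=\log\|\A^n(x)u\|-n\Lambda'(0),\qquad\Lambda_0(t):=\Lambda(t)-t\Lambda'(0).
\]
Then $\Lambda_0(0)=\Lambda_0'(0)=0$, and Theorem~\ref{thm:moments} reads
\begin{equation}\label{eq:mgf}
\log\int e^{tY_n}\,d\mu=n\Lambda_0(t)+O(|t|).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
The function $\Lambda$ is a limit of convex functions, so $\Lambda''(0)\geq0$. For
every real $r$, taking $t=r/\sqrt n$ in \eqref{eq:mgf} gives
\[
\int e^{rY_n/\sqrt n}\,d\mu\longrightarrow e^{\Lambda''(0)r^2/2}.
\]
Convergence of moment generating functions on $\R$ implies convergence in
distribution and convergence of all moments \cite[Section 30]{Bil95}. Thus
$Y_n/\sqrt n$ tends to $\mathcal N(0,\Lambda''(0))$ in distribution, and its second
moment tends to $\Lambda''(0)$.

In particular $Y_n/n\to0$ in probability. Apply this to $u=e_1,\dots,e_d$ and use
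\begin{equation}\label{eq:basis}
\max_i\|Me_i\|\leq\|M\|\leq\sqrt d\,\max_i\|Me_i\|.
\end{equation}
We find that $\frac1n\log\|\A^n\|\to\Lambda'(0)$ in probability. By the
Furstenberg--Kesten theorem \cite{FK60} the limit is $\lambda_1$. Hence
\begin{equation}\label{eq:derivs}
\Lambda'(0)=\lambda_1,\qquad\Lambda''(0)=\var.\qedhere
\end{equation}
\end{proof}

\subsection{Large deviation principle}
By \eqref{eq:mgf} and Chebyshev's inequality, for $\e>0$ and $0<t<t_0$,
\begin{equation}\label{eq:cheb}
\mu(\pm Y_n>n\e)\leq Ce^{-n(t\e-\Lambda_0(\pm t))}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:LDP}]
Since $\Lambda_0(t)=O(t^2)$, the right side of \eqref{eq:cheb} decays exponentially
if $t$ is small. Apply this with $\e/2$ to $u=e_1,\dots,e_d$, and use
\eqref{eq:basis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LDP}]
We follow the usual G\"artner--Ellis argument. Since $\Lambda_0''(0)=\var>0$, the
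function $\Lambda_0'$ has an increasing analytic inverse $\e\mapsto t(\e)$ near
$0$. Put $I(\e):=\e\,t(\e)-\Lambda_0(t(\e))$. Then $I$ is analytic and $I'=t$, so
$I(0)=I'(0)=0$ and $I''>0$ near $0$. For small $\e>0$, \eqref{eq:cheb} gives
$\mu(Y_n>n\e)\leq Ce^{-nI(\e)}$.

For the lower bound, take $\e'>\e$ close to $\e$ and put $t=t(\e')$. Let
$\tilde\mu_n$ be the probability measure proportional to $e^{tY_n}\mu$. For small
real $r$, \eqref{eq:mgf} gives
\[
\log\int e^{rY_n}\,d\tilde\mu_n=n\big(\Lambda_0(t+r)-\Lambda_0(t)\big)+O(1)
=n\big(r\e'+O(r^2)\big)+O(1).
\]
By Chebyshev's inequality, $\tilde\mu_n(\e<Y_n/n<2\e'-\e)\to1$. For large $n$,
therefore,
\[
\mu(Y_n>n\e)\geq C^{-1}\exp\big(n\Lambda_0(t)-nt(2\e'-\e)\big).
\]
Letting $\e'\downarrow\e$, we conclude that
$\frac1n\log\mu(Y_n>n\e)\to-I(\e)$. The same argument for $-Y_n$ gives
$\frac1n\log\mu(Y_n<-n\e)\to-I(-\e)$. So the limit in the theorem holds with
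\[
\Lambda^*(\e):=\min\{I(\e),I(-\e)\}.
\]
The analytic function $I(\e)-I(-\e)$ does not change sign on $[0,\eta]$ if $\eta$
is small. On that interval $\Lambda^*$ coincides with one of the two functions, so
it is strictly convex, and positive away from $0$.
\end{proof}

\subsection{Analyticity of the Lyapunov exponent}
\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Carry out the constructions above for $\psi=\psi_0$, with $\alpha$ so small that
the map $W$ of Proposition~\ref{prop:RPF}(1) is bounded from $C^b(\Sig)$ to $\B_0$.
Then $\phi_s:=W(\psi_s-\psi_0)$ is a holomorphic $\B_0$-valued function of $s$ near
$0$. It vanishes at $0$ and is real for real $s$.

Fix a small real $s$. Let $g_s$ and $\Lambda^{(s)}$ be the functions $g$ and
$\Lambda$ of the potential $\psi_s$. There is a constant $c_s$ such that
$\log g_s\circ\pi$ is cohomologous to $(\log g+\phi_s)\circ\pi-c_s$. Hence the
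ratio of
\[
\prod_{k=1}^ng_s(x\omega_1\cdots\omega_k)\qquad\text{and}\qquad
e^{-nc_s}\prod_{k=1}^n(ge^{\phi_s})(x\omega_1\cdots\omega_k)
\]
is bounded above and below, uniformly in $n$ and $\omega$. The matrices
$G(x,\omega)$ do not depend on the potential. Apply \eqref{eq:growth} once to
$\psi_s$ with $\phi=0$, and once to $\psi_0$ with $\phi=\phi_s$. This gives
$\Lambda^{(s)}(t)=\log\varrho(\phi_s,t)-c_s$ for all $t$ near $0$. By
\eqref{eq:derivs} for the potential $\psi_s$,
\[
\lambda_1(\A,\mu_s)=\frac{\partial}{\partial t}\Big|_{t=0}\log\varrho(\phi_s,t),
\]
and the right side is analytic in $s$.
\end{proof}

\end{document}
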